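\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.65cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\operatorname{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Optimal Elmore Delay Bounds for RC Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The step response at a vertex of an RC tree is the distribution function of
a passage time, whose mean $m$ is the Elmore delay. For every threshold
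$\alpha$, we determine the smallest constant $\kappa(\alpha)$ such that the
response of every tree reaches $\alpha$ by time $\kappa(\alpha)m$. It equals
$1$ for $\alpha\le1/2$, is determined by an explicit Bessel series for
$\alpha>1/2$, and is asymptotic to $1/(\e(1-\alpha))$. These bounds follow
from a structure theorem: every response is a mixture of shifted compound
Poisson laws with exponential jumps, all having the same mean. With $k$ jump
scales, the first $k$ moments can be kept fixed.

The case $\alpha=1/2$ is the bound stated by Gupta, Tutuianu and Pileggi in
1997. Their argument uses unimodality of the impulse response, which we show
to fail in a tree with four capacitors. We prove the bound, prove it for all
inputs with symmetric unimodal slope, and show that every peak of the impulse
response occurs no later than the $50\%$ delay.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
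\tableofcontents

\section{Introduction}

The delay of a signal in an RC tree depends on the whole spectrum of the
circuit, but it is usually estimated from a single moment. If $v$ is the
unit step response at an output vertex, the delay at threshold
$\alpha\in(0,1)$ and the Elmore delay \cite{Elmore} are
\begin{equation}\label{eq:delays}
t_\alpha\coloneqq\inf\{t\ge0:v(t)\ge\alpha\},
\qquad
m\coloneqq\int_0^\infty(1-v(t))\dd t .
\end{equation}
The number $m$ is a sum of products of resistances and capacitances, and it
is the standard estimate of interconnect delay in integrated circuits. What
it guarantees about the true delay is measured by
\begin{equation}\label{eq:kappa}
\kappa(\alpha)\coloneqq\sup\frac{t_\alpha}{m},
\end{equation}
where the supremum runs over all RC trees and all output vertices. The
problem solved here is the determination of this function.

Rubinstein, Penfield and Horowitz \cite{RPH} bounded $v$ in terms of $m$ and
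two further time constants. When only $m$ is known, their upper bound for
the delay reduces to Markov's inequality, $\kappa(\alpha)\le1/(1-\alpha)$.
Later methods approximate the delay from several moments \cite{PR,ADK}.
Gupta, Tutuianu and Pileggi \cite{GTP} stated that the mode, the median and
the mean of the impulse response $v'$ occur in this order, so that
$t_{1/2}\le m$, and they extended the statement to inputs with finite rise
time. Their argument is that $v'$ is unimodal and has nonnegative skewness.

That argument does not establish the bound. Unimodality and positive
skewness do not imply the stated order \cite{Abadir}. Moreover, although
passage times on a path are unimodal \cite{Rosler,Keilson}, this fails on
trees, as Example~\ref{ex:bimodal} shows. We know of no other proof that
$t_{1/2}\le m$. Nor do we know of any improvement on Markov's inequality, in
terms of $m$ alone, for $\alpha>1/2$.

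The problem also has a probabilistic form, because $v$ is the law of a
hitting time for a random walk on the tree. Such laws belong to the
Bondesson class \cite{Bondesson,SSV}, as do the hitting times of
one-dimensional diffusions \cite{Kent}. The closest extremal result is due
to Sz\'ekely and Bakirov \cite{SB}. They found the largest tail probability
of a nonnegative quadratic form in centered Gaussian variables with given
mean, by varying the weights of the form. Related comparisons for sums of
gamma variables are in \cite{RS}, and mode--median--mean inequalities for
generalized hyperbolic laws are in \cite{GO}. These results concern special
families and do not cover trees.

The approach taken here is to factor the response into positive elementary
stages and to regard their weights and time constants as independent
variables. Every expectation then satisfies a system of parabolic equations
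in these variables. A maximum principle for this system removes all stages
but one, and the remaining law is a matter of comparing two Poisson
variables. The outcome resembles the reduction to few atoms in the
Markov--Krein theory of moments \cite{KS}, although here the law depends
nonlinearly on the measure being reduced.

\subsection{Main results}

The paper contains four groups of results.

\begin{enumerate}
\item \emph{Mixture representation (Sections~3 and~4).}
Theorem~\ref{thm:mixture} shows that every tree response is a mixture of
$k$-stage laws having the same first $k$ moments.
Proposition~\ref{pro:comb} shows that each of these laws is a limit of tree
responses. For $k=1$, the best bound on any continuous linear functional of
the response is therefore an optimization over two real parameters.

\item \emph{The optimal bound at every threshold (Section~5).}
Theorem~\ref{thm:envelope} and Corollary~\ref{cor:kappa} give
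$\kappa(\alpha)=1$ for $\alpha\le1/2$ and
$\kappa(\alpha)=U^{-1}(1-\alpha)$ for $\alpha\ge1/2$, where $U$ is the
explicit function \eqref{eq:U-explicit}. In particular,
\[
\kappa(\alpha)\le\frac1{2(1-\alpha)}\quad(\alpha\ge1/2),
\qquad
\kappa(\alpha)\sim\frac1{\e(1-\alpha)}\quad(\alpha\uparrow1).
\]
At the $90\%$ threshold the optimal constant is approximately $3.69$, whereas
Markov's inequality gives $10$.

\item \emph{Inputs with finite rise time (Section~5).}
Theorem~\ref{thm:inputs} proves that $m$ bounds the $50\%$ delay for every
input whose slope is symmetric and unimodal. This includes saturated ramps.

\item \emph{Shape of the response (Sections~3 and~6).}
Example~\ref{ex:bimodal} disproves unimodality.
Theorem~\ref{thm:concave} shows that $v$ is nevertheless concave on
$[t_{1/2},\infty)$. The order asserted in \cite{GTP} thus holds for every
mode.
\end{enumerate}

\subsection{Organization of the paper}

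Section~2 introduces the circuits and the elementary laws, and Section~3
relates the two. Section~4 proves the maximum principle and the mixture
theorem. Sections~5 and~6 apply them to delays and to modes.

\section{Circuit and probabilistic preliminaries}

This section describes RC trees as Markov chains and records the formulas
for elementary stages that are used later.

\subsection{RC trees and passage times}

An \emph{RC tree} is a finite tree rooted at a source vertex $o$. Each vertex
$j\ne o$ has a capacitance $C_j>0$ to ground and is joined to its parent
$j^-$ by a resistance $R_j>0$. Write $R_{ij}$ for the resistance between
adjacent vertices. Given the input $v_o$, the voltages solve
\begin{equation}\label{eq:kirchhoff}
C_jv_j'=\sum_{i\sim j}\frac{v_i-v_j}{R_{ij}},
\qquad v_j(0)=0,\qquad j\ne o.
\end{equation}
Fix an output vertex, and let $v$ be its voltage for the unit step input.

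Equation~\eqref{eq:kirchhoff} is the backward equation of the Markov chain
that jumps from $j$ to a neighbor $i$ at rate $1/(C_jR_{ij})$. Hence
$v(t)=\Pr\{X\le t\}$, where $X$ is the time this chain takes to reach $o$
from the output vertex. The law of $X$ is called a \emph{tree law}, and
$m=\E X$. The function $v$ is a finite linear combination of exponentials,
so it is analytic and strictly increasing on $(0,\infty)$. Multiplying all
capacitances by a constant multiplies $X$ by that constant. If the input is
the distribution function of a variable $Y\ge0$, the output is
$\Pr\{X+Y\le t\}$, with $X$ and $Y$ independent.

\subsection{Elementary stages}

For $\beta\ge0$, put
\[
g_\beta(s)\coloneqq\frac{s}{1+\beta s}.
\]
Let $Z_\lambda$ be the sum of a Poisson$(\lambda)$ number of independent
exponential variables of mean $1$. For $\beta>0$, the variable
$\beta Z_\lambda$ has Laplace transform $\exp(-\beta\lambda g_\beta(s))$. The
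case $\beta=0$ corresponds to a constant delay.

\begin{definition}[Stage measures and $k$-stage laws]\label{def:stages}
For $\theta>0$, let $\mathcal B_\theta$ be the set of laws on $[0,\infty)$
satisfying
\begin{equation}\label{eq:class}
\E\e^{-sX}=\exp\Bigl(-\int_{[0,\theta]}g_\beta(s)\,\mu(\mathrm d\beta)\Bigr),
\qquad s\ge0,
\end{equation}
for a finite positive measure $\mu$, called the \emph{stage measure}. For
\[
\omega=(b,\mu_1,\ldots,\mu_k,\beta_1,\ldots,\beta_k)
\in\Omega_k\coloneqq[0,\infty)^{k+1}\times[0,\theta]^k,
\]
let $X_\omega$ have stage measure $b\delta_0+\sum_j\mu_j\delta_{\beta_j}$.
Its law is called a \emph{$k$-stage law}.
\end{definition}

The $r$-th cumulant of \eqref{eq:class} is
$r!\int\beta^{r-1}\mu(\mathrm d\beta)$. In particular, $\E X$ is the total
mass of $\mu$. The Laplace transform and all moments are continuous under
weak convergence of $\mu$ on $[0,\theta]$. A one-stage variable is either
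constant or of the form $b+\beta Z_\lambda$, with $b\ge0$ and
$\beta,\lambda>0$.

\subsection{Differences of Poisson variables}

For $\lambda,x>0$, let $S_{\lambda,x}\coloneqq N-N'$, where $N$ and $N'$ are
independent Poisson variables with means $\lambda$ and $x$. Convolving the
two laws gives
\begin{equation}\label{eq:skellam}
p_n\coloneqq\Pr\{S_{\lambda,x}=n\}
=\e^{-\lambda-x}(\lambda/x)^{n/2}I_{|n|}\bigl(2\sqrt{\lambda x}\bigr),
\qquad n\in\mathbb Z,
\end{equation}
where $I_n$ is the modified Bessel function. The following relation with
$Z_\lambda$ is classical; compare \cite{Johnson}.

\begin{lemma}[One-stage formulas]\label{lem:poisson}
For $\lambda,x>0$,
\begin{gather}
\Pr\{Z_\lambda>x\}=\Pr\{S_{\lambda,x}\ge1\},\label{eq:tail}\\
\E(Z_\lambda-x)_+=\E(S_{\lambda,x})_+,
\qquad
\E(x-Z_\lambda)_+=\E(S_{x,\lambda})_+.\label{eq:calls}
\end{gather}
The derivatives of \eqref{eq:tail} with respect to $\lambda$ and $x$ are
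$p_0$ and $-p_1$. The density of $Z_\lambda$ at $x$ is $p_1$, and its
derivative is $p_2-p_1$.
\end{lemma}

\begin{proof}
Realize $Z_\lambda$ as the time of the $N$-th arrival of an independent
Poisson process of rate $1$, and let $N'$ count the arrivals in $[0,x]$. Then
$Z_\lambda>x$ exactly when $N>N'$. Given $(N,N')$, the variable
$(Z_\lambda-x)_+$ is a sum of $(N-N')_+$ exponential variables of mean $1$.
This proves \eqref{eq:tail} and the first identity in \eqref{eq:calls}. The
second follows by subtracting $\lambda-x$ from both sides of the first. The
derivatives follow from $\partial_\lambda p_n=p_{n-1}-p_n$ and
$\partial_xp_n=p_{n+1}-p_n$.
\end{proof}

\section{Factorization and realization of tree responses}

Every tree law factors into elementary stages. Conversely, any finite
combination of stages can be approximated by a tree. The first fact gives
the upper bounds of this paper, and the second gives their sharpness.

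\subsection{Factorization along the path to the source}

The next statement is the tree version of the spectral decomposition of
one-dimensional hitting times \cite{Kent}. The proof is included for
completeness.

\begin{proposition}[Stage factorization]\label{pro:factor}
Every tree law belongs to $\mathcal B_\theta$ for some $\theta>0$.
\end{proposition}

\begin{proof}
Let $h_j(s)$ be $s$ times the Laplace transform of the step response at $j$,
so that $h_o=1$. At the output vertex, $h_j(s)=\E\e^{-sX}$. This is the
product of the quotients $h_i/h_{i^-}$ along the path from $o$ to the output.
It is enough to write each quotient in the form \eqref{eq:class}.

Fix $i\ne o$, and suppose that the subtree rooted at $i$ has $n$ vertices. On
this subtree, \eqref{eq:kirchhoff} reads
\[
(G+sD)h=R_i^{-1}h_{i^-}\,e_i .
\]
Here $D$ is the diagonal matrix of capacitances, $e_i$ is a coordinate
vector, and $G$ is the positive definite conductance matrix obtained by
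grounding $i^-$. Since $G\mathbf1=R_i^{-1}e_i$, the quotient $h_i/h_{i^-}$
equals $1$ at $s=0$.

Put $A=D^{-1/2}GD^{-1/2}$, and let $A'$ be obtained by deleting row and
column $i$. By Cramer's rule, $h_i/h_{i^-}$ is a constant multiple of
$\det(s+A')/\det(s+A)$. Let $a_1\ge\cdots\ge a_n$ and
$a_1'\ge\cdots\ge a_{n-1}'$ be the reciprocals of the eigenvalues of $A$ and
$A'$, and set $a_n'=0$. Cauchy's interlacing theorem gives $a_l'\le a_l$ for
every $l$. Therefore
\[
\frac{h_i(s)}{h_{i^-}(s)}
=\prod_{l=1}^n\frac{1+a_l's}{1+a_ls}
=\exp\Bigl(-\sum_{l=1}^n\int_{a_l'}^{a_l}g_\beta(s)\dd\beta\Bigr).
\qedhere
\]
\end{proof}

\subsection{Realization by combs}

\begin{proposition}[Approximation of $k$-stage laws]\label{pro:comb}
Every $k$-stage law is a weak limit of tree laws, with convergence of all
moments.
\end{proposition}

\begin{proof}
After discarding terms or absorbing them into $b$, assume that all $\mu_l$
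and $\beta_l$ are positive. Fix $n\ge1$ and positive numbers
$c,a_1,\ldots,a_k,\eta$. Take the path $o=0,1,\ldots,n$, with
$R_i=\eta^{-i}$ and $C_i=c\eta^i$. To each vertex $i\ge1$ attach $k$ leaves,
the $l$-th having capacitance $a_l\eta^i$ and resistance
$(\beta_l/a_l)\eta^{-i}$. At this leaf the transfer function is
$h_i/(1+\beta_ls)$. Eliminating the leaves from \eqref{eq:kirchhoff} gives
\[
h_{i-1}-h_i
=\Bigl(cs+\sum_la_lg_{\beta_l}(s)\Bigr)h_i+\eta(h_i-h_{i+1}),
\qquad1\le i\le n,
\]
with $h_0=1$ and $h_{n+1}\coloneqq h_n$. At $\eta=0$ this system is
triangular and nonsingular for every $s\ge0$. Hence
\begin{equation}\label{eq:comb}
\lim_{\eta\downarrow0}h_n(s)
=\Bigl(1+cs+\sum_la_lg_{\beta_l}(s)\Bigr)^{-n},
\end{equation}
and the derivatives in $s$ converge as well.

Now take $c=b/n+1/n^2$ and $a_l=\mu_l/n$. As $n\to\infty$, the right-hand
side of \eqref{eq:comb} tends, with all its derivatives, to
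$\exp(-bs-\sum_l\mu_lg_{\beta_l}(s))$. Choosing $\eta$ sufficiently small for
each $n$ proves the claim.
\end{proof}

\begin{example}[An impulse response that is not unimodal]\label{ex:bimodal}
In the preceding construction take $n=2$, $k=1$, $a_1=3$ and $\beta_1=1$. The
tree has four capacitors. As $\eta\downarrow0$ and then $c\downarrow0$, the
transfer function at vertex $2$ tends to
\[
\Bigl(\frac{1+s}{1+4s}\Bigr)^2
=\frac1{16}+\frac38\,\frac1{1+4s}+\frac9{16}\,\frac1{(1+4s)^2}.
\]
The limit law has an atom of mass $1/16$ at $0$, and its density on
$(0,\infty)$ is $(24+9t)\e^{-t/4}/256$. On $[0,1]$ this density is strictly
increasing and at most $33/256$. Thus the interval $[1/3,2/3]$ has strictly
smaller mass than both $[0,1/3]$ and $[2/3,1]$. By weak convergence, the same
holds for the tree when $c$ and $\eta$ are suitably small. No unimodal
density has this property.
\end{example}

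\section{A maximum principle and the mixture theorem}

The dependence of an expectation on the stage parameters is governed by two
differential identities. They exclude a maximum at which too many different
stages are present.

\subsection{Differential identities}

Let $\mathcal K$ be the real span of the functions $x^r$, with
$r=0,1,2,\ldots$, and $\e^{-sx}$, with $s>0$. For $K\in\mathcal K$ and
$\omega\in\Omega_n$, put
\[
J_K(\omega)\coloneqq\E K(X_\omega).
\]
This function extends smoothly to a neighborhood of $\Omega_n$.

\begin{lemma}[Stage equations]\label{lem:pde}
For every $K\in\mathcal K$ and $i\ne j$,
\begin{equation}\label{eq:pde}
\mu_j\,\partial_{\mu_j}^2J_K=\partial_{\beta_j}J_K,
\qquad
(\beta_j-\beta_i)\,\partial_{\mu_i}\partial_{\mu_j}J_K
=\partial_{\mu_j}J_K-\partial_{\mu_i}J_K .
\end{equation}
\end{lemma}

\begin{proof}
For $K(x)=\e^{-sx}$, one has
$J_K=\exp(-bs-\sum_j\mu_jg_{\beta_j}(s))$. The two equations then follow from
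\[
\partial_\beta g_\beta=-g_\beta^2,
\qquad
(\beta_j-\beta_i)\,g_{\beta_i}g_{\beta_j}=g_{\beta_i}-g_{\beta_j}.
\]
Differentiating with respect to $s$ at $s=0$ gives them for the monomials.
\end{proof}

The first equation in \eqref{eq:pde} is the backward equation of Feller's
branching diffusion \cite{Feller}, with $\beta_j$ as time. The second
expresses every mixed derivative in the weights through first derivatives.

\subsection{Reduction of the number of stages}

\begin{proposition}[Maximum principle]\label{pro:max}
Let $k\ge1$ and $K_0,\ldots,K_k\in\mathcal K$, with $K_0$ bounded. Let
$\chi\in C^2(\mathbb R^k)$ be bounded above, and put
\[
\Theta(X)\coloneqq\E K_0(X)+\chi\bigl(\E K_1(X),\ldots,\E K_k(X)\bigr).
\]
Then every $X$ with law in $\mathcal B_\theta$ satisfies
\[
\Theta(X)\le M\coloneqq\sup_{\omega\in\Omega_k}\Theta(X_\omega).
\]
\end{proposition}

\begin{proof}
Finitely supported stage measures are weakly dense, and $\Theta$ is
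continuous in the stage measure. It is therefore enough to prove
$\Theta(X_\omega)\le M$ for $\omega\in\Omega_n$, with $n$ arbitrary. Fix
$\varepsilon>0$ and define
\[
\Phi(\omega)\coloneqq
\Theta(X_\omega)-\varepsilon\E X_\omega-\varepsilon\sum_{j=1}^n\beta_j,
\qquad\omega\in\Omega_n .
\]
Since $\Theta$ is bounded above and $\E X_\omega=b+\sum_j\mu_j$, the function
$\Phi$ attains its maximum at some point $\omega^*$. Below, $\mu_j$ and
$\beta_j$ in coefficients denote the coordinates of $\omega^*$.

Suppose that $X_{\omega^*}$ is not a $k$-stage law. Then there is a set $I$
of $k+1$ indices such that $\mu_j>0$ for $j\in I$ and the numbers $\beta_j$,
$j\in I$, are positive and distinct. For $\zeta\in\mathbb R^I$, write
$\partial_\zeta=\sum_{j\in I}\zeta_j\partial_{\mu_j}$. As $|I|=k+1$, there is
a vector $\zeta\ne0$ with
\begin{equation}\label{eq:zeta}
\partial_\zeta J_{K_r}(\omega^*)=0,\qquad1\le r\le k.
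\end{equation}
Consider the operator with constant coefficients
\[
\mathcal A\coloneqq\partial_\zeta^2
-\sum_{j\in I}\frac{\zeta_j^2}{\mu_j}\,\partial_{\beta_j}
-\sum_{\substack{i,j\in I\\i\ne j}}
\frac{\zeta_i\zeta_j}{\beta_j-\beta_i}\,
(\partial_{\mu_j}-\partial_{\mu_i}).
\]
By Lemma~\ref{lem:pde}, $\mathcal AJ_K(\omega^*)=0$ for every
$K\in\mathcal K$, including $K(x)=x$. The chain rule gives
\[
\mathcal A\,\chi(J_{K_1},\ldots,J_{K_k})
=\sum_r(\partial_r\chi)\,\mathcal AJ_{K_r}
+\sum_{r,r'}(\partial_r\partial_{r'}\chi)\,
\partial_\zeta J_{K_r}\,\partial_\zeta J_{K_{r'}},
\]
which vanishes at $\omega^*$ by \eqref{eq:zeta}. Only the last term of $\Phi$
contributes, and
\[
\mathcal A\Phi(\omega^*)=\varepsilon\sum_{j\in I}\frac{\zeta_j^2}{\mu_j}>0 .
\]

On the other hand, for $j\in I$ the coordinate $\mu_j$ can be varied in both
directions and $\beta_j$ can be decreased. Maximality therefore gives
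\[
\partial_{\mu_j}\Phi(\omega^*)=0,
\qquad
\partial_\zeta^2\Phi(\omega^*)\le0,
\qquad
\partial_{\beta_j}\Phi(\omega^*)\ge0 .
\]
These imply $\mathcal A\Phi(\omega^*)\le0$, a contradiction.

Thus $X_{\omega^*}$ is a $k$-stage law, and
$\Phi(\omega)\le\Phi(\omega^*)\le M$ for all $\omega\in\Omega_n$. Letting
$\varepsilon\downarrow0$ completes the proof.
\end{proof}

\subsection{Mixtures with prescribed moments}

\begin{theorem}[Mixture theorem]\label{thm:mixture}
Let $X$ have a tree law or, more generally, a law in $\mathcal B_\theta$. For
$k\ge1$, put
\[
\mathcal P\coloneqq
\{\omega\in\Omega_k:\E X_\omega^r=\E X^r\text{ for }1\le r\le k\}.
\]
There is a probability measure $\Pi$ on $\mathcal P$ such that, for every
Borel set $B$,
\begin{equation}\label{eq:mixture}
\Pr\{X\in B\}=\int_{\mathcal P}\Pr\{X_\omega\in B\}\,\Pi(\mathrm d\omega).
\end{equation}
\end{theorem}

\begin{proof}
The set $\mathcal P$ is compact, because it is closed and
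$b+\sum_j\mu_j=\E X$ on it. Let $K_0\in\mathcal K$ be bounded, and let
$N\ge1$. Apply Proposition~\ref{pro:max} with $K_r(x)=x^r$ and
$\chi(y)=-N\sum_r(y_r-\E X^r)^2$. It gives $\omega_N\in\Omega_k$ such that
\[
\E K_0(X)\le
J_{K_0}(\omega_N)-N\sum_{r=1}^k\bigl(\E X_{\omega_N}^r-\E X^r\bigr)^2+\frac1N .
\]
Since $K_0$ is bounded, the sum tends to $0$ as $N\to\infty$. In particular,
the sequence $(\omega_N)$ is bounded and its limit points lie in
$\mathcal P$. Hence $\mathcal P$ is nonempty and
\begin{equation}\label{eq:support}
\E K_0(X)\le\max_{\omega\in\mathcal P}\E K_0(X_\omega).
\end{equation}
By the Stone--Weierstrass theorem, the bounded elements of $\mathcal K$ are
uniformly dense in $C[0,\infty]$. Thus \eqref{eq:support} holds for every
$K_0\in C[0,\infty]$.

The law of $X_\omega$ is weakly continuous in $\omega$. Consequently, the
mixtures on the right-hand side of \eqref{eq:mixture} form a weakly compact
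convex set of measures on $[0,\infty]$. By \eqref{eq:support}, no continuous
function separates the law of $X$ from this set. The Hahn--Banach theorem
shows that the law of $X$ belongs to it.
\end{proof}

\begin{corollary}[Best bounds from the Elmore delay]\label{cor:best}
For every $m>0$ and every bounded continuous function $K$,
\[
\sup\{\E K(X):X\text{ has a tree law},\ \E X=m\}
=\sup_{0\le b<m,\ \lambda>0}
\E K\Bigl(b+\frac{m-b}{\lambda}Z_\lambda\Bigr).
\]
\end{corollary}

\begin{proof}
The variables on the right are the nonconstant one-stage variables of mean
$m$, and the constant $m$ is their limit as $b\uparrow m$.
Theorem~\ref{thm:mixture} with $k=1$ gives one inequality.
Proposition~\ref{pro:comb} gives the other, after the capacitances are
rescaled to make the mean exactly $m$.
\end{proof}

Taking $K(x)=\pm u(t-x)$ yields the best upper and lower bounds for the
output at time $t$, for any bounded continuous input $u$ that vanishes on
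$(-\infty,0]$.

\section{Optimal delay bounds}

For the step input the two-parameter problem can be solved explicitly. The
solution is described first, and inputs with finite rise time are treated
afterwards.

\subsection{The extremal function}

For $x\ge1$, define
\begin{equation}\label{eq:U}
q(\lambda,x)\coloneqq\Pr\{Z_\lambda>\lambda x\},
\qquad
U(x)\coloneqq\sup_{\lambda>0}q(\lambda,x).
\end{equation}

\begin{proposition}[Evaluation of $U$]\label{pro:U}
One has $U(1)=1/2$ and $q(\lambda,1)<1/2$ for every $\lambda$. For $x>1$, the
equation $I_0(z)=\sqrt x\,I_1(z)$ has a unique positive solution $z$, and
\begin{equation}\label{eq:U-explicit}
U(x)=\exp\Bigl(-\frac{(1+x)z}{2\sqrt x}\Bigr)\sum_{n\ge1}x^{-n/2}I_n(z).
\end{equation}
The function $U$ is continuous and strictly decreasing on $[1,\infty)$.
Moreover,
\begin{equation}\label{eq:U-bounds}
U(x)\le\frac1{2x},
\qquad
\lim_{x\to\infty}xU(x)=\frac1{\e}.
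\end{equation}
\end{proposition}

\begin{proof}
Let $p_n=\Pr\{S_{\lambda,\lambda x}=n\}$ and $z=2\lambda\sqrt x$. By
\eqref{eq:skellam} and \eqref{eq:tail},
\begin{equation}\label{eq:pn}
p_n=\gamma\,x^{-n/2}I_{|n|}(z),
\qquad
\gamma=\e^{-\lambda(1+x)},
\qquad
q(\lambda,x)=\sum_{n\ge1}p_n .
\end{equation}
For $x=1$, symmetry gives $q(\lambda,1)=(1-p_0)/2$. Here $p_0>0$, and
$p_0\to0$ as $\lambda\to\infty$. This proves the first assertion.

For $x>1$, Lemma~\ref{lem:poisson} gives
\[
\partial_\lambda q=p_0-xp_1=\gamma\bigl(I_0(z)-\sqrt x\,I_1(z)\bigr).
\]
The quotient $I_1/I_0$ is the logarithmic derivative of
$I_0(z)=\pi^{-1}\int_0^\pi\e^{z\cos\varphi}\dd\varphi$. It therefore increases
strictly from $0$ to $1$ on $(0,\infty)$. Thus $q$ has a unique maximum in
$\lambda$, and \eqref{eq:U-explicit} follows. This formula gives continuity
for $x>1$. Strict monotonicity follows because the supremum is attained for
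$x>1$ and $q$ is strictly decreasing in $x$. Continuity at $1$ follows from
monotonicity and the lower semicontinuity of a supremum of continuous
functions.

To prove the inequality in \eqref{eq:U-bounds}, write $x=\e^{2a}$. Using
\eqref{eq:pn} and $\sum_{n\in\mathbb Z}p_n=1$, and omitting the argument $z$,
\begin{align*}
1-2xq
&=\gamma\Bigl(I_0+2\sum_{n\ge1}\bigl(\cosh na-\e^{(2-n)a}\bigr)I_n\Bigr)\\
&\ge\gamma\bigl(I_0-2I_1\sinh a+4I_2\sinh^2a\bigr).
\end{align*}
The Cauchy--Schwarz inequality, applied to the power series together with
$j!\,(j+2)!\le2((j+1)!)^2$, gives $I_1^2\le2I_0I_2$. The last quadratic in
$\sinh a$ is therefore positive.

Finally, as $x\to\infty$, the equation for $z$ gives $z\sim2/\sqrt x$. The
exponential in \eqref{eq:U-explicit} tends to $1/\e$, and the sum is
asymptotic to $x^{-1/2}z/2\sim1/x$.
\end{proof}

\subsection{The step input}

\begin{theorem}[Optimal waveform bound]\label{thm:envelope}
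At every vertex of every RC tree,
\begin{equation}\label{eq:envelope}
v(m)>\frac12,
\qquad
v(xm)\ge1-U(x)\quad(x\ge1).
\end{equation}
The infimum of $v(xm)$ over all trees and output vertices equals $1-U(x)$ for
$x\ge1$, and it equals $0$ for $0<x<1$.
\end{theorem}

\begin{proof}
Rescale so that $m=1$, and let $x\ge1$. Consider a one-stage variable of mean
$1$. If it is constant, it does not exceed $x$. Otherwise it is
$b+(1-b)Z_\lambda/\lambda$, with $0\le b<1$. Since $(x-b)/(1-b)\ge x$,
\[
\Pr\Bigl\{b+\frac{1-b}{\lambda}Z_\lambda>x\Bigr\}
=q\Bigl(\lambda,\frac{x-b}{1-b}\Bigr)\le q(\lambda,x).
\]
This is at most $U(x)$, and it is strictly less than $1/2$ for $x=1$.
Integration against the measure $\Pi$ of Theorem~\ref{thm:mixture}, with
$k=1$, proves \eqref{eq:envelope}.

By Proposition~\ref{pro:comb} and rescaling, there are tree laws $X_n$ of
mean $1$ converging weakly to $Z_\lambda/\lambda$. As $(x,\infty)$ is open,
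$\liminf_n\Pr\{X_n>x\}\ge q(\lambda,x)$. Taking the supremum over $\lambda$
proves sharpness for $x\ge1$. For $x<1$, approximate the constant $1$ in the
same way.
\end{proof}

\begin{corollary}[Optimal delay constants]\label{cor:kappa}
The constant \eqref{eq:kappa} is
\[
\kappa(\alpha)=
\begin{cases}
1,&0<\alpha\le1/2,\\
U^{-1}(1-\alpha),&1/2\le\alpha<1.
\end{cases}
\]
Thus $\kappa(\alpha)\le1/(2(1-\alpha))$ for $\alpha\ge1/2$, and
$(1-\alpha)\kappa(\alpha)\to1/\e$ as $\alpha\uparrow1$. For every $\alpha$,
the infimum of $t_\alpha/m$ is $0$.
\end{corollary}

\begin{proof}
Let $x_\alpha$ be the displayed value. By \eqref{eq:envelope},
$v(x_\alpha m)\ge\alpha$ in every tree. If $0<x<x_\alpha$, then
Theorem~\ref{thm:envelope} provides a tree with $v(xm)<\alpha$, that is, with
$t_\alpha>xm$. This proves the formula, and \eqref{eq:U-bounds} gives the two
estimates. For the last assertion, approximate $Z_\lambda/\lambda$ by tree
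laws and observe that its atom at $0$ has mass $\e^{-\lambda}$, which tends
to $1$ as $\lambda\downarrow0$.
\end{proof}

\subsection{Inputs with finite rise time}

\begin{theorem}[Symmetric unimodal slopes]\label{thm:inputs}
Let the input be the distribution function of a variable $Y\ge0$ whose law is
symmetric and unimodal about $t_0$. Then the output at time $t_0+m$ is at
least $1/2$.
\end{theorem}

\begin{proof}
It must be shown that $\Pr\{X+(Y-t_0)\le m\}\ge1/2$. By Khinchine's theorem
\cite[Chapter~1]{DJ}, the law of $Y-t_0$ is a mixture of the laws of $aW$,
where $a\ge0$ and $W$ is uniform on $[-1,1]$. By Theorem~\ref{thm:mixture},
$X$ may be replaced by a one-stage variable of mean $m$. The constant case is
immediate, and the case $a=0$ was treated in Theorem~\ref{thm:envelope}.
After a translation and a change of scale, it remains to consider
$X=Z_\lambda$ and $a>0$. In this case
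\begin{align*}
\Pr\{Z_\lambda+aW\le\lambda\}
&=\frac{\E(\lambda+a-Z_\lambda)_+-\E(\lambda-a-Z_\lambda)_+}{2a}\\
&=\frac12+\frac{\E(Z_\lambda-\lambda-a)_+-\E(\lambda-a-Z_\lambda)_+}{2a}.
\end{align*}
If $a\ge\lambda$, the last expectation vanishes. If $a<\lambda$, then
\eqref{eq:calls} identifies the last numerator with
\[
\E(S_{\lambda,\lambda+a})_+-\E(S_{\lambda-a,\lambda})_+ .
\]
The variable $S_{\lambda,\lambda+a}$ is distributed as
$S_{\lambda-a,\lambda}$ plus an independent copy of $S_{a,a}$, which has mean
zero. The difference is therefore nonnegative by Jensen's inequality.
\end{proof}

\begin{remark}[One loop restores Markov's bound]
The tree hypothesis is essential. Start with a tree whose output law is close
to the constant $1$, and fix $0<w<1$. Add a vertex of capacitance $N^{-2}$,
joined to the source by a resistance $N/(1-w)$ and to the old output by a
resistance $N/w$. As $N\to\infty$, its response tends to $1-w+wv(t)$, and its
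Elmore delay tends to $wm$. Its law is then close to
$(1-w)\delta_0+w\delta_1$. Letting $w\downarrow1-\alpha$ shows that the best
constant for networks with one loop is $1/(1-\alpha)$.
\end{remark}

\begin{remark}[The Bondesson class]
A law of finite mean $m>0$ belongs to the Bondesson class exactly when it has
the form \eqref{eq:class} with a finite measure on $[0,\infty)$; see
\cite[Chapters~6 and~9]{SSV}. Replacing $\beta$ by $\min\{\beta,\theta\}$
approximates it weakly by laws in $\mathcal B_\theta$ with the same mean.
Hence $\Pr\{X>xm\}\le U(x)$ for $x\ge1$ throughout this class, and the bound
is sharp there.
\end{remark}

\section{The response above half amplitude}

The position of a mode is not a linear functional of the law, so it is not
controlled by \eqref{eq:mixture}. The nonlinear term in
Proposition~\ref{pro:max} still permits a reduction to one stage. That case
is settled first, using bounds for Bessel quotients of the type found in
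\cite{Amos}.

\begin{lemma}[The one-stage case]\label{lem:concave}
Let $F$ be the distribution function of a one-stage law. If $F(y)>1/2$, then
$F$ is concave on $(y,\infty)$.
\end{lemma}

\begin{proof}
The constant case is trivial. By translation and scaling, it is enough to
show that $\Pr\{Z_\lambda\le x\}\le1/2$ whenever the density of $Z_\lambda$
has a nonnegative derivative at $x>0$. By Lemma~\ref{lem:poisson}, this
hypothesis is $p_2\ge p_1$, with $p_n$ as in \eqref{eq:skellam}. Put
\[
z=2\sqrt{\lambda x},
\qquad
\rho=\sqrt{\lambda/x},
\qquad
r_n=\frac{I_n(z)}{I_{n+1}(z)}\quad(n\ge0).
\]
The hypothesis becomes $\rho\ge r_1$.

The sequence $(p_n)$ is a convolution of two log-concave sequences and is
therefore log-concave. Hence $(r_n)$ is nondecreasing. The Bessel recurrence
reads $r_n-1/r_{n+1}=2(n+1)/z$. It follows that
\[
r_1-\frac1{r_1}\ge r_0-\frac1{r_1}=\frac2z,
\qquad
r_n-\frac1{r_n}\le r_n-\frac1{r_{n+1}}=\frac{2(n+1)}z .
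\]
In particular, $r_1>1$. Since $(n+1)\sinh a\le\sinh((n+1)a)$ for $a\ge0$,
\[
r_n-r_n^{-1}\le(n+1)(r_1-r_1^{-1})\le r_1^{n+1}-r_1^{-(n+1)} .
\]
Thus $r_n\le r_1^{n+1}\le\rho^{2n+1}$, and
\[
\frac{p_{n+1}}{p_{-n}}=\frac{\rho^{2n+1}}{r_n}\ge1,\qquad n\ge0 .
\]
Summation gives $\Pr\{S_{\lambda,x}\le0\}\le\Pr\{S_{\lambda,x}\ge1\}$. By
\eqref{eq:tail}, this is the required inequality.
\end{proof}

\begin{theorem}[Modes, median and mean]\label{thm:concave}
At every vertex of every RC tree, the impulse response $v'$ is strictly
decreasing on $[t_{1/2},\infty)$. Consequently, every local maximum point
$t^*$ of $v'$ satisfies
\[
t^*\le t_{1/2}<m .
\]
\end{theorem}

\begin{proof}
Suppose that $v$ is not concave on $(t_{1/2},\infty)$. Then there is a smooth
function $\varphi\ge0$, with compact support in this interval, such that
$\int\varphi''v\dd t>0$. Put $K_1=-\varphi'$. For any variable $X'\ge0$ with
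distribution function $F$, Fubini's theorem gives
\[
\E K_1(X')=\int\varphi''(t)F(t)\dd t .
\]
In particular, $\E K_1(X)>0$ for the tree law $X$.

Choose $x$ and $y$ with $t_{1/2}<x<y<\min\operatorname{supp}\varphi$. Let
$K_0$ be continuous, with values in $[0,1]$, equal to $1$ on $[0,x]$ and to
$0$ on $[y,\infty)$. Let $\chi:\mathbb R\to[-1,0]$ be smooth and Lipschitz,
equal to $-1$ on $(-\infty,0]$ and to $0$ at $\E K_1(X)$. Define
\[
\Theta(X')=\E K_0(X')+\chi\bigl(\E K_1(X')\bigr).
\]
Then $\Theta(X)\ge v(x)>1/2$.

Now let $X'$ have a one-stage law. If $\E K_0(X')\le1/2$, then
$\Theta(X')\le1/2$. Otherwise $F(y)>1/2$, and Lemma~\ref{lem:concave} shows
that $F$ is concave on $(y,\infty)$. In that case $\E K_1(X')\le0$, so
$\Theta(X')\le0$. Hence $\Theta\le1/2$ on all one-stage laws.

Both $K_0$ and $K_1$ are uniform limits of bounded elements of $\mathcal K$,
and $\chi$ is Lipschitz. Proposition~\ref{pro:max}, with $k=1$, therefore
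extends to this $\Theta$. It gives $\Theta(X)\le1/2$, a contradiction.

Thus $v'$ is nonincreasing on $[t_{1/2},\infty)$. Being analytic and
nonconstant, it is strictly decreasing there. The inequality $t_{1/2}<m$ is
part of Theorem~\ref{thm:envelope}.
\end{proof}

\section{Conclusions and outlook}

The guarantees provided by the Elmore delay are exactly those that hold for
one-stage laws. This determines the optimal constant at every threshold,
proves the $50\%$ bound for steps and ramps, and places all modes before the
median. None of these conclusions needs unimodality, which fails on trees.

Some refinements are left open. Theorem~\ref{thm:mixture} reduces bounds
based on $k$ moments to a finite-dimensional problem, which has been solved
here only for $k=1$. The extremal laws are realized by combs, so the optimal
constants for unbranched lines may be smaller. The best bounds in terms of
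all three time constants of \cite{RPH} have not been determined here, and the
proof gives no formula for the mixing measure $\Pi$.

\begin{thebibliography}{99}

\bibitem{Abadir}
K. M. Abadir. The mean-median-mode inequality: counterexamples.
\emph{Econometric Theory} \textbf{21} (2005) 477--482.

\bibitem{ADK}
C. J. Alpert, A. Devgan, and C. Kashyap. A two moment RC delay metric for
performance optimization. \emph{Proc. International Symposium on Physical
Design} (2000).

\bibitem{Amos}
D. E. Amos. Computation of modified Bessel functions and their ratios.
\emph{Math. Comp.} \textbf{28} (1974) 239--251.

\bibitem{Bondesson}
L. Bondesson. Classes of infinitely divisible distributions and densities.
\emph{Z. Wahrsch. Verw. Gebiete} \textbf{57} (1981) 39--71.

\bibitem{DJ}
S. Dharmadhikari and K. Joag-Dev. \emph{Unimodality, Convexity, and
Applications}. Academic Press, 1988.

\bibitem{Elmore}
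W. C. Elmore. The transient response of damped linear networks with
particular regard to wideband amplifiers. \emph{J. Appl. Phys.} \textbf{19}
(1948) 55--63.

\bibitem{Feller}
W. Feller. Diffusion processes in genetics. \emph{Proc. Second Berkeley
Symposium on Mathematical Statistics and Probability} (1951) 227--246.

\bibitem{GO}
R. E. Gaunt and F. Ouimet. Bounds for the median of the generalized
hyperbolic and related distributions. arXiv:2609.20212 (2026).

\bibitem{GTP}
R. Gupta, B. Tutuianu, and L. T. Pileggi. The Elmore delay as a bound for RC
trees with generalized input signals. \emph{IEEE Trans. Computer-Aided
Design} \textbf{16} (1997) 95--104.

\bibitem{Johnson}
N. L. Johnson. On an extension of the connexion between Poisson and $\chi^2$
distributions. \emph{Biometrika} \textbf{46} (1959) 352--363.

\bibitem{KS}
S. Karlin and W. J. Studden. \emph{Tchebycheff Systems: With Applications in
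Analysis and Statistics}. Interscience, 1966.

\bibitem{Keilson}
J. Keilson. On the unimodality of passage time densities in birth-death
processes. \emph{Statist. Neerlandica} \textbf{35} (1981) 49--55.

\bibitem{Kent}
J. T. Kent. The spectral decomposition of a diffusion hitting time.
\emph{Ann. Probab.} \textbf{10} (1982) 207--219.

\bibitem{PR}
L. T. Pillage and R. A. Rohrer. Asymptotic waveform evaluation for timing
analysis. \emph{IEEE Trans. Computer-Aided Design} \textbf{9} (1990)
352--366.

\bibitem{RS}
F. Roosta-Khorasani and G. J. Sz\'ekely. Schur properties of convolutions of
gamma random variables. \emph{Metrika} \textbf{78} (2015) 997--1014.

\bibitem{Rosler}
U. R\"osler. Unimodality of passage times for one-dimensional strong Markov
processes. \emph{Ann. Probab.} \textbf{8} (1980) 853--859.

\bibitem{RPH}
J. Rubinstein, P. Penfield, Jr., and M. A. Horowitz. Signal delay in RC tree
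networks. \emph{IEEE Trans. Computer-Aided Design} \textbf{2} (1983)
202--211.

\bibitem{SSV}
R. L. Schilling, R. Song, and Z. Vondra\v cek. \emph{Bernstein Functions:
Theory and Applications}. Second edition, De Gruyter, 2012.

\bibitem{SB}
G. J. Sz\'ekely and N. K. Bakirov. Extremal probabilities for Gaussian
quadratic forms. \emph{Probab. Theory Related Fields} \textbf{126} (2003)
184--202.

\end{thebibliography}

\end{document}
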